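# Clock resonances and an asymptotically exact surrogate for three-dimensional Gross–Pitaevskii transport on an atom chip

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the current-update clock limits the transport fidelity of a Bose–Einstein condensate (BEC) on an atom chip. We treat the full three-dimensional Gross–Pitaevskii equation (GPE) with an anharmonic trap of changing shape, any repulsive interaction strength, and a clock that stays fixed as the duration $T$ grows. Harmonics of the clock cross Bogoliubov frequencies and excite the cloud. For currents held constant between updates, we prove that the fidelity loss is $O(T^{-1+\delta})$. Outside a small set of clock rates, $\delta$ can be taken below any fixed power of the clock period. A single coupled resonance forces a peak loss of at least $c/T$. Joining the same control nodes by straight lines lowers the endpoint loss, averaged over clock rates, to $O(T^{-3})$. For this schedule, a surrogate requiring one quadrature per Bogoliubov mode reproduces the GPE loss with vanishing relative error, under nondegeneracy conditions on the modes. A cubic spline gives $O(T^{-6})$ at every clock rate. All results are analytical.

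## 1 Introduction

A magnetic conveyor moves a trapped condensate by changing wire currents at a fixed update rate. Shibuya [1] ranked conveyor schedules with a center-of-mass (COM) surrogate and simulated the selected ones with the GPE. For $10^3$ atoms and durations of 1–3 s, the surrogate loss fell from $1.1\times10^{-5}$ to $3.1\times10^{-8}$, while the GPE loss stayed between $1.2\times10^{-4}$ and $2.7\times10^{-4}$. The surrogate thus identifies good schedules but can underestimate their loss by almost four orders of magnitude. Scaling models [2] add the lowest shape modes, but assume a frozen density profile.

The closest rigorous result is due to Bachmann and Schraven [3], following Refs. [4,5]. They prove a loss $O(T^{-2})$ for the trapped GPE when the potential is twice continuously differentiable in slow time. This excludes held and linearly interpolated currents. The discrete adiabatic theorems known to us [6–8] concern linear evolution and require an eigenphase gap or a step limited by the spectral width. A trapped condensate has an unbounded spectrum, so infinitely many modes can meet harmonics of the clock. Update-rate resonances are known in ion transport and optical conveyors [9,10], where filtering or a change of rate is the usual remedy. The $T^{-1/2}$ amplitude left by a single resonance crossing is classical [11].

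We control these resonances in the nonlinear equation. This gives a fidelity guarantee for the held schedules used in Ref. [1], two better ways of using the same nodes, and a surrogate with a proven error. The moving frame and energy comparison are related to those of Ref. [3], but we compare with a driven approximate solution in place of the ground state.

## 2 Sampled Schedule Generation

### 2.1 Trap Potential

We set $\hbar=m=1$ and denote the vector of wire currents by $\mathbf I$. The potential $U(\mathbf r,\mathbf I)$ is real and smooth. For $\mathbf I$ in a compact neighborhood of the current path, we assume

$$U\ge c|\mathbf r|^2-C,\qquad |\partial_{\mathbf I}^\beta\partial_{\mathbf r}^\alpha U|\le C_{\alpha\beta}(1+|\mathbf r|)^{\max(2-|\alpha|,0)}.\tag{1}$$

A chip well satisfies Eq. (1) once it is continued smoothly by a harmonic wall outside a neighborhood of the tracked minimum. Inside that neighborhood it may be anharmonic, and it may deform and rotate.

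The path $\mathbf I(s)$ is fixed and smooth on $0\le s=t/T\le1$, with $\mathbf I'=\mathbf I''=0$ at both ends. Any smooth current curve traversed with the quintic smoothstep has this property. We extend $\mathbf I(s)$ by constants and write $\varepsilon=1/T$.

### 2.2 Currents Between Control Nodes

The clock has period $h$ and angular frequency $\nu=2\pi/h$. We choose the time unit so that $h\le1$. The nodes $\mathbf I_j=\mathbf I(jh/T)$ generate the applied current

$$\mathbf I_h(t)=\sum_{j\in\mathbb Z}\mathbf I_j\,B_k(t/h-j),\tag{2}$$

where $B_k$ is the centered B-spline of degree $k$. Degree 0 is the node-centered hold of Ref. [1], degree 1 is linear interpolation, and degree 3 is a cubic spline. Each is a convex combination of nodes and therefore respects the current limits.

## 3 GPE Model and Bogoliubov Surrogate

### 3.1 Gross–Pitaevskii Model

The normalized wavefunction obeys

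$$i\partial_t\psi=\left[-\tfrac12\nabla^2+U(\mathbf r,\mathbf I_h(t))+g|\psi|^2\right]\psi,\tag{3}$$

where $g\ge0$ includes the atom number. Let $\eta_{\mathbf I}>0$ be the normalized ground state and $\mu$ its chemical potential. Starting from $\psi(0)=\eta_{\mathbf I(0)}$, we define the running and endpoint fidelities

$$F(t)=\Big|\int\eta_{\mathbf I_h(t)}\psi(t)\Big|^2,\qquad F_{3D}=\Big|\int\eta_{\mathbf I(1)}\psi(T)\Big|^2 .$$

We write $(f_1,f_2)=\operatorname{Re}\int\bar f_1f_2$, with norm $\|\cdot\|$. The space $\Sigma^p$ has norm $\|f\|_p=\|(-\nabla^2+|\mathbf r|^2)^{p/2}f\|$. Constants may depend on the trap, the path, and $g$, but never on $T$.

### 3.2 Endpoint-Fidelity Estimate

**Bogoliubov Modes.** Let $\Pi$ project onto the complex orthogonal complement of $\eta$. On that subspace, define

$$L_-=-\tfrac12\nabla^2+U+g\eta^2-\mu,\qquad L_+=L_-+2g\,\Pi\eta^2\Pi .$$

The number-conserving Bogoliubov modes [12] are real pairs satisfying

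$$L_+a_n=\omega_nb_n,\qquad L_-b_n=\omega_na_n,\qquad (a_m,b_n)=\delta_{mn},\qquad\omega_n>0 .$$

A complex amplitude $\beta$ in mode $n$ represents the excitation $[\beta]_n=(\operatorname{Re}\beta)a_n+i(\operatorname{Im}\beta)b_n$. The coupling of the mode to the currents is the vector $\mathbf d_n=(b_n,\partial_{\mathbf I}\eta)$.

**Surrogate.** We evaluate these quantities along $\mathbf I(s)$ and set

$$\beta_n=-\int_0^Te^{-i\int_t^T\omega_n(t'/T)\,dt'}\;\mathbf d_n(t/T)\cdot d\mathbf I_h(t),\qquad S_M=\Big\|\sum_{n\le M}[\beta_n]_n\Big\|^2,\tag{4}$$

with the modes in $S_M$ taken at $s=1$. The number $S_M$ estimates $1-F_{3D}$. In a harmonic trap, three dipole modes describe the COM motion, and the remaining terms are the internal excitations omitted in Ref. [1]. One set of stationary mode calculations serves all durations and clock rates.

**Resonance Weight.** Let $P_\omega$ retain the modes of frequency $\omega$ in a mode expansion. For a set $A$ of frequencies, define

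$$\mathfrak m(A)=\int_0^1\sum_{\omega\in A}\sum_\alpha\|P_\omega\,\partial_{I_\alpha}\eta\|_3\,ds,\qquad \theta(h)=\sup_{0<x\le\nu/2}\frac1x\,\mathfrak m\Big(\bigcup_{\ell\ge1}[\ell\nu-x,\ell\nu+x]\Big).\tag{5}$$

Thus $\theta$ measures the coupling strength concentrated near the clock harmonics.

## 4 GPE Characterization

### 4.1 Held Currents

**Theorem 1.** Let $k=0$. There is a constant $\kappa$, independent of $h$, for which the following statements hold.

(a) If $\theta(h)<\infty$, then for large $T$ both $1-F_{3D}$ and $\sup_t[1-F(t)]$ are at most
$$C_h\,T^{-1+\kappa\theta(h)}\ln^2T .$$

(b) For every $p\ge1$ and $\nu_0\ge2\pi$, the set of $\nu\ge\nu_0$ with $\theta>\nu^{-p}$ has Lebesgue measure at most $C_p\nu_0^{-p}$.

(c) Suppose $\kappa\theta(h)<1/2$. Suppose also that, at some $s_*\in(0,1)$, a mode has $\omega_n\in\nu\mathbb N$ and $\mathbf d_n\cdot\mathbf I'\ne0$. Then $\sup_t[1-F(t)]\ge c_h/T$ for large $T$.

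The proof is in Appendix C. It needs no assumption on mode degeneracies or on the transversality of crossings. At most sufficiently fast clock rates, the fidelity therefore tends to one without any refinement of the clock.

### 4.2 Linear Interpolation

Let $\langle\cdot\rangle$ denote the uniform average over $\nu$ in any fixed window $[\nu_1,\nu_2]$ with $2\pi\le\nu_1<\nu_2$. The surrogate statements use one further condition.

**(S)** The modes can be labeled so that they are smooth in $s$ in every $\Sigma^p$, and each $\omega_n(s)$ is simple for almost every $s$.

This allows level crossings but excludes permanent degeneracies, such as those caused by axial symmetry.

**Theorem 2.** Let $k=1$.

(a) For large $T$, $\langle1-F_{3D}\rangle\le CT^{-3}$.

(b) Under (S),
$$\limsup_{T\to\infty}T^{3/2}\Big\langle\big|\sqrt{1-F_{3D}}-\sqrt{S_M}\big|\Big\rangle\le Cr_M,\qquad r_M^2=\int_0^1\sum_{n>M}\omega_n(\mathbf d_n\cdot\mathbf I'')^2ds,$$
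and $r_M\to0$ as $M\to\infty$.

(c) Assume (S). Suppose some mode $n$ has, for every $\nu$ in the window, exactly one point $s_*$ with $\omega_n(s_*)\in\nu\mathbb N$. Suppose that $s_*$ is interior, with $\omega_n'\neq0$ and $\mathbf d_n\cdot\mathbf I''\ne0$ there. Then
$$T^3|\beta_n|^2\longrightarrow\frac{2\pi(\mathbf d_n\cdot\mathbf I'')^2}{\omega_n^2\,|\omega_n'|}\bigg|_{s_*},\tag{6}$$
and the exponent in (a) is sharp. Moreover, $(1-F_{3D})/S_M\to1$ in measure on the window, as $T\to\infty$ and then $M\to\infty$.

### 4.3 Cubic Spline

**Theorem 3.** Let $k=3$. For large $T$ and every $h\le1$,
$$1-F_{3D}\le CT^{-6},$$
with $C$ independent of $h$.

Theorems 2 and 3 are proved in Appendix D. Theorem 3 holds even when a mode stays exactly resonant throughout the transport.

## 5 Comparison with the Simulated Conveyor

Reference [1] uses $\nu=1.26\times10^4$ rad/s and trap frequencies up to $2.72\times10^3$ rad/s. Its COM modes therefore never meet a clock harmonic. For a noninteracting harmonic cloud, $\partial_{\mathbf I}\eta$ is a quadratic polynomial times a Gaussian. It couples only to frequencies up to $5.44\times10^3$ rad/s, which is below $\nu/2$, so $\theta=0$. Interactions generally couple the currents to higher modes as well, which opens a loss channel that a COM surrogate cannot contain.

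For held currents, the stationary-phase calculation behind Eq. (6) gives $T|\beta_n|^2\to2\pi(\mathbf d_n\cdot\mathbf I')^2/|\omega_n'|$. Linear interpolation thus multiplies the surrogate excitation from each crossing by

$$\frac1{(\omega_nT)^2}\left(\frac{\mathbf d_n\cdot\mathbf I''}{\mathbf d_n\cdot\mathbf I'}\right)^2 .$$

At $T=2$ s, the first factor is at most $1.6\times10^{-9}$.

This mechanism is consistent with the gap between the interacting and noninteracting losses in Ref. [1]. We do not claim that it accounts for the tabulated values. Those values do not decrease as $1/T$, and the optimizer produces a different current path for each duration. Our constants have not been evaluated for that chip, and we do not claim that they are uniform in atom number.

## 6 Conclusion

We have derived fidelity bounds for three-dimensional GPE transport at a fixed clock rate. With the same control nodes, held, linearly interpolated, and cubic-spline currents give losses of order $T^{-1+\delta}$, $T^{-3}$, and $T^{-6}$, in the senses stated above. For linear interpolation, the Bogoliubov surrogate gives the leading GPE loss, including internal excitations and their interference.

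Three questions remain open for held currents: whether $\delta$ can be removed, whether the lower bound holds at the endpoint, and whether a surrogate can be asymptotically exact. The last is delicate because amplitudes of order $T^{-1/2}$ can mix nonlinearly during the transport.

## Appendix A: Reduced Gross–Pitaevskii Equation

**Standard Facts.** The space $\Sigma^p$ is an algebra for $p\ge2$, and $\Sigma^1\subset L^6$. Under Eq. (1), $-\frac12\nabla^2+U+C$ maps $\Sigma^{p+2}$ isomorphically onto $\Sigma^p$ for large $C$; see Ref. [13]. The energy

$$E_{\mathbf I}(f)=\int\tfrac12|\nabla f|^2+U|f|^2+\tfrac g2|f|^4$$

has a unique positive normalized minimizer [14], which is a Schwartz function by elliptic regularity.

Since $\eta>0$ and $L_-\eta=0$, both $L_-$ and $L_+\ge L_-$ are positive definite on $\eta^\perp$, with compact resolvents. The implicit function theorem then makes $\eta$ smooth in $\mathbf I$ in every $\Sigma^p$.

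The defocusing cubic equation is globally well posed in $\Sigma^1$ when $U$ is $C^1$ in time and $U,\partial_tU$ are smooth and subquadratic in space [15]. Higher regularity persists. We apply this between successive knots of Eq. (2).

**Moving Frame.** Put $\eta_*=\eta_{\mathbf I(0)}$, and let $e$ be the normalization of $\eta_*+\eta_{\mathbf I}$. The real orthogonal operator $O_{\mathbf I}=2|e\rangle\langle e|-1$ maps $\eta_*$ to $\eta_{\mathbf I}$. From now on, we conjugate all operators and modes by $O_{\mathbf I}$ without renaming them. With $\mathbf I=\mathbf I_h(t)$, write

$$\psi=e^{i\vartheta}O_{\mathbf I}\chi,\qquad\chi=w_0\eta_*+z,\qquad z\perp\eta_*,\qquad w_0=\sqrt{1-\|z\|^2}.$$

Then $1-F(t)=\|z\|^2$. For all three schedules, $\mathbf I_h$ differs from $\mathbf I$ by $O(\varepsilon^3)$ at the endpoints. Hence

$$\|z(0)\|_1=O(\varepsilon^3),\qquad\sqrt{1-F_{3D}}=\|z(T)\|+O(\varepsilon^3).\tag{7}$$

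**Equation of Motion.** Let $K_\alpha=O^{\mathsf T}\partial_{I_\alpha}O$, which is real, antisymmetric, and of finite rank. Let $X$ be the right side of Eq. (3) evaluated at $O\chi$ and multiplied by $O^{\mathsf T}$. Then

$$i\dot\chi=\dot\vartheta\chi+X-i\,\dot{\mathbf I}\cdot K\chi .$$

The real component along $\eta_*$ determines $\dot\vartheta$. The orthogonal component gives

$$dz=-i\nabla\mathcal H(\mathbf I,z)\,dt+V(\mathbf I,z)\cdot d\mathbf I,\tag{8}$$

where $\nabla\mathcal H=\Pi X-z(\eta_*,X)/w_0$ is the gradient of

$$\mathcal H=\tfrac12\left[E_{\mathbf I}(O\chi)-E_{\mathbf I}(\eta_{\mathbf I})\right]=\tfrac12(L_-z,z)+\tfrac g4\int\left(|O\chi|^2-\eta_{\mathbf I}^2\right)^2,$$

and

$$V_\alpha=-\Pi K_\alpha\chi-iz\,(\eta_*,iK_\alpha\chi)/w_0=-\xi_\alpha-\Pi K_\alpha z+O(z^2),\qquad\xi_\alpha=O^{\mathsf T}\partial_{I_\alpha}\eta .$$

Both $\mathcal H$ and $V$ are smooth in $(\mathbf I,z)$ on a small ball of $\Sigma^1$, and $\mathcal H(\mathbf I,\bar z)=\mathcal H(\mathbf I,z)$. For $z=u+iv$,

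$$\nabla\mathcal H=Lz+N(z),\qquad Lz=L_+u+iL_-v,$$

where $N(z)=O(z^2)$ is smooth from $\Sigma^p$ to $\Sigma^p$ for $p\ge2$. We write $\mathcal L=-iL$.

**Mode Norms.** The eigenproblem $L_+a=\omega^2L_-^{-1}a$ gives a complete expansion $z=\sum_n[\beta_n]_n$, on which $\mathcal L$ acts as $\beta_n\mapsto-i\omega_n\beta_n$. For $p=2j+1$,

$$\sum_n\omega_n^p|\beta_n|^2=(L\mathcal L^jz,\mathcal L^jz)\asymp\|z\|_p^2 .\tag{9}$$

These norms are conserved by $e^{t\mathcal L}$, and their logarithmic derivatives in $\mathbf I$ are bounded. Min–max comparison with the harmonic oscillator gives $\omega_n\ge cn^{1/3}$ when the frequencies are ordered. Since $\xi_\alpha$ lies in every $\Sigma^p$, Cauchy–Schwarz and $\sum\omega_n^{-4}<\infty$ show that all moments of $\mathfrak m$ are finite.

## Appendix B: Stability Estimate

Let $\phi(t)\perp\eta_*$ be a piecewise $C^1$ curve in $\Sigma^3$. We traverse each jump of $(\mathbf I_h,\phi)$ along a straight segment with $t$ frozen. For $z$ this is only a change of frame, so Eq. (8) remains valid. Define

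$$dR=d\phi+i\nabla\mathcal H(\mathbf I_h,\phi)\,dt-V(\mathbf I_h,\phi)\cdot d\mathbf I_h,$$

$$\Lambda=\int\left(|d\mathbf I_h|+\|d\phi\|_1\right),\qquad\varrho=\|z(0)-\phi(0)\|_1+\int\|dR\|_1 .$$

**Lemma.** There are constants $C_0,\delta_0>0$ such that, if $\sup\|\phi\|_1\le\delta_0$ and $e^{C_0\Lambda}\varrho\le\delta_0$, then

$$\sup_t\|z-\phi\|_1\le C_0e^{C_0\Lambda}\varrho .\tag{10}$$

*Proof.* Set $w=z-\phi$, $Q=\nabla\mathcal H(z)-\nabla\mathcal H(\phi)$, and

$$D=\mathcal H(z)-\mathcal H(\phi)-(\nabla\mathcal H(\phi),w).$$

Positivity of $L$ gives $D\asymp\|w\|_1^2$ on a small ball. Differentiating,

$$dD=(Q,dw)+\left(Q-\nabla^2\mathcal H(\phi)w,\,d\phi\right)+\partial_{\mathbf I}D\cdot d\mathbf I_h,$$

$$dw=-iQ\,dt+[V(z)-V(\phi)]\cdot d\mathbf I_h-dR .$$

The term containing $dt$ vanishes because $(Q,iQ)=0$. Smoothness of $\mathcal H$ and $V$ bounds the others:

$$|dD|\le C\|w\|_1^2\left(|d\mathbf I_h|+\|d\phi\|_1\right)+C\|w\|_1\|dR\|_1 .$$

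Grönwall's inequality for $\sqrt D$ gives Eq. (10) as long as $z$ remains in the ball. The smallness assumptions and continuity keep it there. ∎

## Appendix C: Held Currents

**Damped Response.** Set $\gamma=\varepsilon^{1/2}$ and $G=e^{h\mathcal L}$. Define a linear map from current increments to excitations by

$$Y(\mathbf I)=-\left[1-(1-\gamma)G\right]^{-1}\xi .$$

By Eq. (9), the inverse has norm at most $C/\gamma$ on $\Sigma^p$ for odd $p$. Duhamel's formula gives $\|(G_{\mathbf I}-G_{\mathbf J})f\|_p\le C|\mathbf I-\mathbf J|\,\|f\|_{p+2}$. The resolvent identity then yields

$$\|Y\|_p\le C/\gamma,\qquad\|Y(\mathbf I)-Y(\mathbf J)\|_p\le C\gamma^{-1}|\mathbf I-\mathbf J|\left(1+\|Y(\mathbf J)\|_{p+2}\right).\tag{11}$$

**Integrated Response.** We have

$$|1-(1-\gamma)e^{-i\omega h}|\ge c\left[\gamma+h\operatorname{dist}(\omega,\nu\mathbb Z)\right].$$

Summing over eigenspaces,

$$h\int_0^1\|Y\|_3\,ds\le C\int\frac{\mathfrak m(d\omega)}{\gamma/h+\operatorname{dist}(\omega,\nu\mathbb Z)}\le C(1+\theta\ln T).$$

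For the last step, frequencies below $\nu/2$ contribute a constant because they are bounded away from zero. Among the others, those within distance $x$ of $\nu\mathbb N$ have mass at most $\theta x$.

Put $y_j=1+\|Y(\mathbf I_j)\|_3$. By Eq. (11), $\|Y\|_3$ changes by at most $C\varepsilon h/\gamma^2\le C$ between adjacent nodes. Therefore

$$A:=\sum_j\varepsilon h\,y_j\le Ch^{-1}(1+\theta\ln T),\tag{12}$$

where the sum runs over the holds meeting $[0,T]$.

**Approximate Solution.** The increments $\boldsymbol\delta_j=\mathbf I_j-\mathbf I_{j-1}$ satisfy

$$\boldsymbol\delta_0=0,\qquad|\boldsymbol\delta_j|\le C\varepsilon h,\qquad|\boldsymbol\delta_{j+1}-\boldsymbol\delta_j|\le C\varepsilon^2h^2 .$$

On the hold starting at $\tau_j=(j-\frac12)h$, take

$$\phi(t)=e^{(t-\tau_j)\mathcal L_j}Y_j\boldsymbol\delta_j .$$

Then $\|\phi\|_3\le C\varepsilon hy_j\le C\varepsilon^{1/2}$. During the hold, $dR=iN(\phi)\,dt$. Its contribution to $\varrho$ is at most $C\varepsilon^2h^3y_j^2\le C\varepsilon^{3/2}hy_j$.

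At the next switch, the identity $Y-GY+\xi=-\gamma GY$ shows that the jump $\Delta\phi$ satisfies

$$\Delta\phi+\xi_j\boldsymbol\delta_{j+1}=(Y_{j+1}-Y_j)\boldsymbol\delta_{j+1}+(Y_j+\xi_j)(\boldsymbol\delta_{j+1}-\boldsymbol\delta_j)-\gamma G_jY_j\boldsymbol\delta_j .$$

By Eq. (11), its $\Sigma^1$ norm is at most $C\varepsilon h(\varepsilon/\gamma+\gamma)y_j\le C\varepsilon^{3/2}hy_j$. Replacing $-\xi_j$ by $V$ along the jump adds at most $C\varepsilon^2h(y_j+y_{j+1})$. Summing gives $\varrho\le C\varepsilon^{1/2}A$.

**Proof of Theorem 1(a).** The holds contribute at most $ChA$ to $\int\|d\phi\|_1$, and the jumps contribute at most $C(1+\varepsilon^{1/2}A)$. For large $T$, Eq. (12) thus gives $\Lambda\le C(1+\theta\ln T)$, with $C$ independent of $h$. The Lemma yields a constant $\kappa$ such that

$$\sup_t\|z\|_1\le C_hT^{-(1-\kappa\theta)/2}\ln T\tag{13}$$

whenever $\kappa\theta<1$. Together with Eq. (7), this proves (a). For $\kappa\theta\ge1$ the statement is trivial. ∎

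**Proof of Theorem 1(b).** Consider $\nu\in[\nu_0,2\nu_0]$. Let $\mathcal M_\ell$ be the centered Hardy–Littlewood maximal function of $\mathfrak m$ restricted to $\omega\ge\ell\nu_0/2$. Then $\theta\le2\sum_\ell\mathcal M_\ell(\ell\nu)$. Hence $\theta>\nu^{-p}$ requires, for some $\ell$,

$$\mathcal M_\ell(\ell\nu)>\tfrac14\ell^{-2}(2\nu_0)^{-p}.$$

By the weak-type maximal inequality, these $\nu$ have total measure at most

$$C_p\nu_0^p\sum_\ell\ell\;\mathfrak m\big([\ell\nu_0/2,\infty)\big)\le C_p\nu_0^{-p},$$

since all moments of $\mathfrak m$ are finite. Summing over dyadic windows proves (b). ∎

**Proof of Theorem 1(c).** Freeze the resonant mode $(a,b,\omega,\mathbf d)$ at $s_*$ and set $\beta=(b,u)+i(a,v)$, where $z=u+iv$. Consider $J=\lfloor\varepsilon^{-1/2}\rfloor$ consecutive holds next to $t=s_*T$, and let $q=\sup_t\|z\|$.

When tested against a Schwartz function, $N(z)$ is $O(\|z\|^2+\|z\|_{L^3}^3)$. Interpolation gives $\|z\|_{L^3}^3\le Cq^{3/2}\|z\|_1^{3/2}$, and Eq. (13) gives $\|z\|_1\le\varepsilon^{1/4}$ for large $T$. During these holds, therefore,

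$$\dot\beta=-i\omega\beta+O\left(J\varepsilon q+q^2+q^{3/2}\varepsilon^{3/8}\right).$$

At each switch, $\beta$ changes by $-\varepsilon h\,\mathbf d\cdot\mathbf I'(s_*)+O(J\varepsilon^2+\varepsilon q)$. Since $e^{-i\omega h}=1$, these changes add in phase. Using $|\beta|\le Cq$, we obtain

$$c\,\varepsilon^{1/2}\le C\left(q+\varepsilon^{-1/2}q^2+\varepsilon^{-1/8}q^{3/2}+\varepsilon\right).$$

This forces $q\ge c_h\varepsilon^{1/2}$ for small $\varepsilon$. ∎

## Appendix D: Interpolated Currents

**Slow Solution.** We use the usual superadiabatic expansion, whose endpoint cancellation goes back to Ref. [16]. Assign weight $j$ to the $j$th time derivative of the current, and insert $z=z_1+z_2+\cdots$ into Eq. (8). At weight $j$, the equation expresses $\mathcal Lz_j$ in terms of $z_1,\dots,z_{j-1}$.

Because $\mathcal L$ is invertible, this defines $z_j$ as a polynomial of weight $j$ in the current derivatives. Its coefficients are smooth in $\mathbf I$ with values in every $\Sigma^p$. The first term,

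$$z_1=iL_-^{-1}\xi\cdot\dot{\mathbf I},$$

is purely imaginary. The partial sum $\phi_r=z_1+\dots+z_r$ leaves a residual of weight at least $r+1$.

**Proof of Theorem 3.** The derivatives of the cubic spline are averages of finite differences of the nodes. Thus $|\mathbf I_h^{(j)}|\le C\varepsilon^j$ for $j\le3$. The third derivative is piecewise constant with total variation $O(\varepsilon^3)$, because $\mathbf I'''$ has bounded variation on $\mathbb R$.

Take $\phi=\phi_3$, built from $\mathbf I_h$. Its residual is $O(\varepsilon^4)$ between knots, and its jumps sum to $O(\varepsilon^3)$. The first three derivatives of $\mathbf I_h$ are $O(\varepsilon^3)$ at both endpoints, so $\phi(0)$ and $\phi(T)$ are $O(\varepsilon^3)$. Hence $\varrho\le C\varepsilon^3$ and $\Lambda\le C$, uniformly in $h$. Equations (7) and (10) complete the proof. ∎

**Linear Response.** Now let $k=1$ and $\sigma(x)=x-\lfloor x\rfloor-\frac12$. Taylor expansion gives

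$$\mathbf I_h=\mathbf I(s)+O(\varepsilon^2),\qquad\dot{\mathbf I}_h=\varepsilon\mathbf I'-\varepsilon^2h\,\sigma(t/h)\,\mathbf I''+O(\varepsilon^3).\tag{14}$$

Build $\phi_2$ from the unsampled path $\mathbf I(t/T)$, so that it vanishes at both endpoints. Linearizing Eq. (8) about it gives the generator $\mathcal L_s+\varepsilon\mathcal B_s+O(\varepsilon^2)$.

Since $z_1$ is imaginary and $\mathcal H$ is even under conjugation, the first correction to the Hessian couples only $u$ to $v$. Together with the antisymmetry of $K$, this implies

$$\mathcal B_s(u+iv)=\Gamma_su-i\Gamma_s^{\mathsf T}v,\tag{15}$$

where $\Gamma_s$ and $\Gamma_s^{\mathsf T}$ are real operators bounded on every $\Sigma^p$.

Let $\mathcal S(t,t')$ be the propagator of $\mathcal L_s+\varepsilon\mathcal B_s$, which does not depend on $h$. The norms in Eq. (9) change at relative rate $O(\varepsilon)$ along it. Hence $\mathcal S$ is bounded on $\Sigma^1$ and $\Sigma^3$, uniformly in $T$. With $f=\xi\cdot\mathbf I''$, define

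$$Z(t)=\varepsilon^2h\int_0^t\mathcal S(t,t')\,f(t'/T)\,\sigma(t'/h)\,dt' .$$

Then $\|Z\|_3\le C\varepsilon$. By Eq. (14) and $\nabla\mathcal H(\mathbf I,0)=0$, the curve $\phi=\phi_2+Z$ has residual $O(\varepsilon^3+\|Z\|_3^2)$ in $\Sigma^1$. It also has $\Lambda\le C$. The Lemma gives

$$\left|\sqrt{1-F_{3D}}-\|Z(T)\|\right|\le C(\varepsilon^2+W),\qquad W=\int_0^T\|Z\|_3^2\,dt\le C\varepsilon .\tag{16}$$

**Proof of Theorem 2(a).** Use the series $\sigma(t/h)=-\sum_{\ell\ge1}\sin(\ell\nu t)/(\pi\ell)$. Let $\mathcal A(t)$ be any Hilbert-valued function independent of $\nu$. By Plancherel's theorem, the $\ell$th term of $\int\mathcal A\sigma\,dt$ has $L^2(d\nu)$ norm at most $C\ell^{-3/2}\|\mathcal A\|_{L^2(dt)}$. Summing over $\ell$,

$$\Big\langle\Big\|\int\mathcal A(t)\,\sigma(t/h)\,dt\Big\|^2\Big\rangle\le C\int\|\mathcal A\|^2dt .\tag{17}$$

Therefore $\langle\|Z(t)\|_3^2\rangle\le C\varepsilon^3$. It follows that $\langle W\rangle\le C\varepsilon^2$ and $\langle W^2\rangle\le C\varepsilon\langle W\rangle\le C\varepsilon^3$. Equation (16) proves (a). ∎

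**Propagation of One Mode.** Under (S), we claim that for fixed $n$,

$$\sup_t\left\|\mathcal S(T,t)\,a_n(t/T)-\left[e^{-i\int_t^T\omega_n}\right]_n\right\|_1\longrightarrow0,\tag{18}$$

with the last mode taken at $s=1$.

Drop the index $n$, and let $x_1+ix_2$ rotate as $e^{-i\int\omega}$. By Eq. (15), the trial solution $x_1a+ix_2b$ has defect

$$\varepsilon\left[x_1(a'-\Gamma a)+ix_2(b'+\Gamma^{\mathsf T}b)\right].$$

Adding $\varepsilon(x_2p_1+ix_1p_2)$ cancels this defect up to $O(\varepsilon^2)$ if

$$\begin{pmatrix}L_+&\omega\\\omega&L_-\end{pmatrix}\begin{pmatrix}p_1\\p_2\end{pmatrix}=\begin{pmatrix}-b'-\Gamma^{\mathsf T}b\\a'-\Gamma a\end{pmatrix}.$$

The matrix operator is self-adjoint with compact resolvent. Where $\omega$ is simple, its kernel is spanned by the pair with components $a$ and $-b$. The inner product of this pair with the right side is

$$-(a,b')-(\Gamma a,b)-(b,a')+(b,\Gamma a)=-\frac{d}{ds}(a,b)=0 .$$

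A smooth solution therefore exists on the open set of full measure where $\omega$ is simple. As in the standard treatment of level crossings, multiply it by a smooth cutoff $0\le\zeta\le1$ supported in that set, with $\int_0^1(1-\zeta)\,ds\le\delta$. The integrated defect is at most $C_n\delta+C_{n,\delta}\varepsilon$. Letting $\varepsilon\to0$ and then $\delta\to0$ proves Eq. (18).

**Proof of Theorem 2(b).** Expand $f=\sum_nf_na_n$, where $f_n=\mathbf d_n\cdot\mathbf I''$. Equation (9) and dominated convergence give $r_M\to0$. Define

$$\mathcal A(t)=\mathcal S(T,t)f-\sum_{n\le M}f_n\left[e^{-i\int_t^T\omega_n}\right]_n .$$

Equations (9) and (18) give $\int_0^T\|\mathcal A\|^2dt\le T\left(Cr_M^2+o(1)\right)$. By Eq. (17), $Z(T)$ differs from $\sum_{n\le M}[\tilde\beta_n]_n$ by at most $\varepsilon^{3/2}(Cr_M+o(1))$ in root mean square, where

$$\tilde\beta_n=\varepsilon^2h\int_0^Tf_n\,\sigma(t/h)\,e^{-i\int_t^T\omega_n}\,dt .$$

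Finally, insert Eq. (14) into Eq. (4). The term $\varepsilon\mathbf I'$ contributes $O(\varepsilon^2)$ after two integrations by parts, since $\mathbf I'$ vanishes at the endpoints. The remainder also contributes $O(\varepsilon^2)$. Thus $\beta_n=\tilde\beta_n+O(\varepsilon^2)$. Equation (16) and $\langle W\rangle\le C\varepsilon^2$ prove (b). ∎

**Proof of Theorem 2(c).** Insert the Fourier series of $\sigma$ into $\tilde\beta_n$. Only the harmonic with $\ell\nu=\omega_n(s_*)$ has a stationary point. Each other harmonic contributes $O(\varepsilon^2/\ell^2)$ by integration by parts. Stationary phase and $h/(2\pi\ell)=1/\omega_n(s_*)$ give

$$|\beta_n|\sim\varepsilon^2\,\frac{|f_n|}{\omega_n}\sqrt{\frac{2\pi T}{|\omega_n'|}}\;\bigg|_{s_*},$$

which is Eq. (6).

Biorthogonality gives $S_M\ge c_n|\beta_n|^2$ for all $M\ge n$, with $c_n$ independent of $M$. So $T^3S_M$ has a positive lower limit at every $\nu$ in the window, uniformly in $M$. Markov's inequality applied to (b) then gives the convergence of the ratio in measure. Fatou's lemma and (b) give $\liminf T^{3/2}\langle\sqrt{1-F_{3D}}\rangle>0$, which proves sharpness. ∎
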